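\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\renewcommand\epsilon{\varepsilon}
\newcommand\thc{\theta_{\mathrm c}}

\title{Consensus formation in the Deffuant model on $\Z$:\\ heavy tails and the critical confidence bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Deffuant model, neighbors meet at random times and compromise if their opinions differ by at most $\theta$. For i.i.d.\ initial opinions on $\Z$, H\"aggstr\"om and Hirscher found the critical value of $\theta$, assuming that the initial distribution has an expectation. We remove this assumption and determine the long-term behavior for every initial distribution and every $\theta$ other than half the diameter of the support. This settles the critical case for all bounded distributions whose mean is not the midpoint of their range. At the exceptional value both outcomes occur: a thin tail at one end allows consensus, while atoms at both ends prevent it. For finitely supported distributions the classification is therefore complete. The uniform distribution on $[0,1]$ at $\theta=\frac12$ remains open.
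\end{abstract}

\section{Introduction}

Place an individual at every integer, join consecutive integers by an edge, and write $\eta_t(v)\in\R$ for the opinion of $v$ at time $t\geq0$. The model of Deffuant et al.\ \cite{Model} has two parameters, $\mu\in(0,\frac12]$ and the confidence bound $\theta\in(0,\infty)$. The initial opinions are independent copies of a non-constant random variable $\eta_0$. Independently of them, the edges carry independent Poisson processes of rate $1$. At a Poisson event on an edge, the two opinions $y,y'$ at its endpoints are updated by
\begin{equation}\label{step}
(y,y')\longmapsto\big(y+\mu(y'-y),\;y'+\mu(y-y')\big),
\end{equation}
provided that $|y-y'|\leq\theta$. Otherwise the edge is called \emph{blocked} and nothing happens. We use the terminology of \cite{HH} for the possible outcomes.

\begin{definition}
\begin{enumerate}[(i)]
\item \emph{No consensus}: some edge is \emph{finally blocked}, that is, blocked at all sufficiently large times.
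\item \emph{Weak consensus}: $\eta_t(v+1)-\eta_t(v)\to0$ for every $v$.
\item \emph{Strong consensus}: $\eta_t(v)\to\E\eta_0$ for every $v$.
\end{enumerate}
\end{definition}

Lanchier \cite{Lanchier} proved that for uniform opinions on $[0,1]$ the transition from no consensus to consensus takes place at $\theta=\frac12$. H\"aggstr\"om \cite{ShareDrink} gave a second proof, which yields strong consensus above this value. H\"aggstr\"om and Hirscher \cite{HH} then determined the critical value for general initial distributions; see also the independent work of Shang \cite{Shang}, and Hirscher \cite{Multi} for vector-valued opinions.

Three questions about the model on $\Z$ were left open in \cite{HH}. First, distributions with $\E\eta_0^+=\E\eta_0^-=\infty$ were not covered, because the proof rests on the law of large numbers. Second, the behavior at the critical value was found only when that value is dictated by a large gap in the support. Third, it was not excluded that at the critical value there is weak consensus without convergence.

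In this paper we answer the first and the third question. We answer the second except for certain distributions whose mean is the midpoint of their range. Section \ref{sec:main} contains the result (Theorem \ref{main}) and a deterministic bound on the mass that can have crossed a blocked edge. In Section \ref{sec:heavy} we treat unbounded distributions, replacing the law of large numbers by a maximal inequality. Section \ref{sec:crit} establishes consensus at criticality by means of points of decrease of a random walk. In Section \ref{sec:atoms} we show that atoms at both ends prevent consensus in the midpoint case, and we close with examples.

\section{Arbitrary i.i.d.\ initial configurations on $\Z$}\label{sec:main}
\subsection{The long-term behavior}

Let $-\infty\leq a<b\leq\infty$ be the infimum and the supremum of the support of $\eta_0$. If both are finite, put $m=\E\eta_0$, and let $h$ be the length of the largest open interval around $m$ that has probability $0$, with $h=0$ if there is none. The following is Thm.\ 2.2 in \cite{HH}.

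\begin{theorem}[H\"aggstr\"om and Hirscher]\label{old}
\begin{enumerate}[(a)]
\item Let $\eta_0$ be bounded and $\thc=\max\{m-a,b-m,h\}$. There is a.s.\ no consensus for $\theta<\thc$ and a.s.\ strong consensus for $\theta>\thc$.
\item Let $\eta_0$ be unbounded, with at least one of $\E\eta_0^+$, $\E\eta_0^-$ finite. For every $\theta$ there is a.s.\ no consensus.
\end{enumerate}
\end{theorem}

\noindent Prop.\ 2.3 in \cite{HH} adds the case $\theta=\thc=h>\max\{m-a,b-m\}$. To state our result, consider for bounded $\eta_0$ the condition
\begin{equation}\label{star}
\theta\geq\max\{m-a,\,b-m\}\quad\text{and}\quad
\Prob\big(\eta_0(0)\leq m\leq\eta_0(1)\leq\eta_0(0)+\theta\big)>0.
\end{equation}
Its second half says that a compromise across the mean is possible.

\begin{theorem}\label{main}
Consider the Deffuant model on $\Z$ with an arbitrary non-degenerate initial distribution, $\mu\in(0,\frac12]$ and $\theta\in(0,\infty)$. There is either a.s.\ strong consensus or a.s.\ no consensus. Moreover:
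\begin{enumerate}[(a)]
\item If $\eta_0$ is unbounded, there is no consensus.
\item If $\eta_0$ is bounded and $\theta\neq\frac{b-a}2$, there is strong consensus if and only if \eqref{star} holds.
\item If $\eta_0$ is bounded and $\theta=\frac{b-a}2$, condition \eqref{star}, which now forces $m=\frac{a+b}2$, is still necessary for strong consensus. It is sufficient if
$$\E\big[(\eta_0-a)^{-p}\big]<\infty\quad\text{or}\quad\E\big[(b-\eta_0)^{-p}\big]<\infty\qquad\text{for some }p>2.$$
\item If $\theta=\frac{b-a}2$ and both $a$ and $b$ are atoms, there is no consensus.
\end{enumerate}
\end{theorem}

\noindent From earlier work on the model we use the subcritical half of Theorem \ref{old}(a) and the following fact (La.\ 3.3 in \cite{HH}, which extends Prop.\ 6.1 in \cite{ShareDrink}).

\begin{lemma}\label{dich}
If $\eta_0$ is bounded, then a.s.\ every edge $\langle v,v+1\rangle$ either is finally blocked or satisfies $\eta_t(v+1)-\eta_t(v)\to0$.
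\end{lemma}

\subsection{Deterministic properties of pairwise averaging}

A \emph{step} is an application of \eqref{step} to some edge, whether blocked or not. It is \emph{legal} if the edge is not blocked. Up to any finite time, a.s.\ infinitely many edges in both directions have had no Poisson event. Hence, on any finite set of sites, $\eta_t$ is the result of finitely many legal steps.

The \emph{path} of a configuration $x$ is a function $S$ with $S(w)-S(w-1)=x(w)$. We let it evolve along with $x$: a step at $\langle w,w+1\rangle$ changes only $S(w)$, and replaces it by the convex combination
\begin{equation}\label{path}
\mu\,S(w-1)+(1-2\mu)\,S(w)+\mu\,S(w+1).
\end{equation}
The total change of $S(w)$ is thus the net mass that has crossed this edge from right to left. Our first lemma is the observation behind Prop.\ 5.1 in \cite{ShareDrink}.

\begin{lemma}\label{end}
Let $x$ be a configuration on $\{1,\dots,n\}$ whose path satisfies $S(0)=0$ and $S(k)\leq ck$ for $1\leq k\leq n$. Steps within $\{1,\dots,n\}$ preserve these inequalities. In particular, the value at site $1$ never exceeds $\max_k S(k)/k$.
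\end{lemma}

\begin{proof}
The operation \eqref{path} is monotone and fixes linear functions.
\end{proof}

\noindent We also use the versions obtained by reversing signs or exchanging left and right.

The next lemma shows that if a site holds an opinion far from the mean, then little mass has flowed past it, however many steps have been made. Fix $x:\Z\to[-1,1]$ and $\epsilon\in(0,1)$. Call a finite non-empty interval $I$ \emph{steep} if $|\sum_{u\in I}x(u)|\geq\frac\epsilon2|I|$, and put
\begin{equation}\label{ell}
\ell(w)=\sup\big\{|I|:\ I\text{ is steep and }\operatorname{dist}(w,I)\leq\tfrac4\epsilon|I|\big\},\qquad\sup\emptyset=0.
\end{equation}

\begin{lemma}\label{flux}
Suppose finitely many steps turn $x$ into $y$ and its path $S$ into $S'$. If $|y(w)|\geq\epsilon$, then
$$\ell(w)\geq1\quad\text{and}\quad|S'(w)-S(w)|\leq\tfrac{12}\epsilon\,\ell(w).$$
If $y(w)\geq\epsilon$, there is also a site $u$ with $|u-w|\leq\frac5\epsilon\ell(w)$ and $x(u)\geq y(w)$.
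\end{lemma}

\begin{proof}
Write $y=Px$, where $P$ is the doubly stochastic product of the step matrices. The row $P(w,\cdot)$ arises from a unit mass at $w$ by performing the steps in reverse order; this is the \emph{Sharing a drink} procedure of \cite{ShareDrink}. As shown there, the row is unimodal. Indeed, a step brings two adjacent values closer without reversing their order, so all superlevel sets remain intervals. Let $\kappa$ be the maximum of the row, attained at $z$. Decomposing the row into its superlevel sets gives weights $\lambda_I\geq0$ on intervals $I\ni z$ with
\begin{equation}\label{mix}
y(w)=\sum_I\frac{\lambda_I}{|I|}\sum_{u\in I}x(u),\qquad\sum_I\lambda_I=1,\qquad\sum_I\frac{\lambda_I}{|I|}=\kappa.
\end{equation}
The intervals shorter than $\frac\epsilon{4\kappa}$ have total weight at most $\frac\epsilon4$. Since $|y(w)|\geq\epsilon$, there is a steep interval $I_0\ni z$ with $\frac1\kappa\leq\frac4\epsilon|I_0|$.

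We next use total positivity (see \cite{Karlin}). As $\mu\leq\frac12$, all $2\times2$ minors of a step matrix are non-negative, and by the Cauchy--Binet formula so are those of $P$. Therefore
$$\kappa\,P(w',u)\leq P(w',z)\,P(w,u),$$
both for $w'\leq w$, $u>z$ and for $w'>w$, $u\leq z$. The sum of $P(w',u)$ over either of these two regions is thus at most $\frac1\kappa$. Furthermore,
$$S'(w)-S(z)=\sum_{w'\leq w,\ u>z}P(w',u)\,x(u)-\sum_{w'>w,\ u\leq z}P(w',u)\,x(u).$$
Applied to the constant configuration $1$, this identity gives $|w-z|\leq\frac1\kappa$, and hence $\ell(w)\geq|I_0|$. Applied to $x$, it gives $|S'(w)-S(z)|\leq\frac2\kappa$. Consequently $|S'(w)-S(w)|\leq\frac3\kappa\leq\frac{12}\epsilon\ell(w)$.

If $y(w)\geq\epsilon$, some interval $I_1\ni z$ in \eqref{mix} has average at least $y(w)$. It is steep, and it is either shorter than $I_0$ or itself admissible in \eqref{ell}. In both cases $|I_1|\leq\ell(w)$. Take for $u$ a site of $I_1$ at which $x$ is largest.
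\end{proof}

\begin{proposition}\label{weakstrong}
Let $\eta_0$ be bounded. Either the finally blocked edges a.s.\ have positive density, or there is a.s.\ strong consensus.
\end{proposition}

\begin{proof}
The process is a shift-equivariant function of i.i.d.\ variables. So if the first alternative fails, there are a.s.\ no finally blocked edges, and Lemma \ref{dich} gives weak consensus.

Normalize so that $m=0$ and $|\eta_0|\leq1$. Fix $\epsilon\in(0,1)$, define $\ell$ from the initial configuration, and let $S_t$ be the path at time $t$. By Hoeffding's inequality, $\ell(0)$ has an exponential tail. Hence a.s.\ $\ell(0)<\infty$ and $\ell(n)=o(n)$, and also $S_0(n)=o(n)$. Suppose $\limsup_t|\eta_t(0)|>\epsilon$. By weak consensus, for each $n$ there is a time $t$ at which the opinions on $\{0,\dots,n\}$ are all at least $\epsilon$ or all at most $-\epsilon$. Lemma \ref{flux} then yields
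$$\epsilon n\leq|S_t(n)-S_t(0)|\leq|S_0(n)-S_0(0)|+\tfrac{12}\epsilon\big(\ell(0)+\ell(n)\big)=o(n),$$
a contradiction. Thus $\eta_t(0)\to0$ a.s., and likewise at every site.
\end{proof}

\section{Unbounded initial distributions}\label{sec:heavy}

Let $\eta_0$ be unbounded, and write $x$ for the initial configuration. After a reflection and a translation of the opinion axis, we may assume that $\eta_0$ is unbounded above and that
$$\pi:=\Prob(\eta_0>0)\leq\tfrac19.$$
We will show that the large opinions which can ever be connected to a non-positive one have finite mean, whatever the tails are.

\begin{definition}
A finite interval $Q$ is \emph{joinable} if, starting from $x|_Q$, some finite sequence of legal steps within $Q$ uses every edge of $Q$. It is \emph{$N$-grounded} if it is joinable, has at most $N$ sites, and contains a site $u$ with $x(u)\leq0$.
\end{definition}

\noindent For any finite sequence of legal steps, the components of the graph of used edges are joinable. Moreover, the initial values in a joinable interval, arranged in increasing order, have no gap longer than $\theta$, since legal steps could never bridge it. In particular, the values in an $N$-grounded interval are at most $N\theta$. Therefore
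$$Y_N(u)=x(u)^+\cdot\mathbf 1\{u\text{ lies in an $N$-grounded interval}\}$$
defines a bounded stationary sequence.

For $r>0$, let $B_N(v,r)$ be the event that some $N$-grounded interval with left endpoint $v$ has an initial segment on which the average of $x$ exceeds $r$. This event depends only on $(x(u))_{u\geq v}$. On the segment in question the average of $Y_N$ exceeds $r$ as well, so the maximal ergodic inequality gives
\begin{equation}\label{maximal}
\Prob\big(B_N(v,r)\big)\leq\frac{\E Y_N(0)}r.
\end{equation}

\begin{lemma}\label{bootstrap}
For all $N$ we have $\E Y_N(0)\leq\theta$.
\end{lemma}

\begin{proof}
Suppose that $M:=x(0)>0$ and that $0$ lies in an $N$-grounded interval $Q$. Let $I$ be the maximal interval around $0$ on which $x$ is positive. We claim that if $M>2\theta|I|$, then for some $j\geq0$ the event
\begin{equation}\label{Rj}
\{x(1)>0,\dots,x(j)>0\}\cap B_N(j+1,\tfrac M2)
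\end{equation}
or its left-right mirror image occurs.

The values of $x$ on $I$ cut $[\frac M2,M]$ into at most $|I|$ pieces. So there is an interval $(c,c')\subseteq[\frac M2,M]$ of length greater than $\theta$ that contains none of them. Let $J$ be the maximal subinterval of $Q$ around $0$ on which $x\geq c'$. Then $J\subseteq I$ and $J\neq Q$. Run a legal sequence that uses all edges of $Q$, and stop just before its first step on an edge between $J$ and $Q\setminus J$. By symmetry, let this edge be $\langle j,j+1\rangle$ with $j=\max J$. The current value at $j$ is at least $c'$. Hence the current value at $j+1$ is at least $c'-\theta>c\geq\frac M2$.

Let $Q'$ be the component of $j+1$ in the graph of edges used so far. It is joinable and has left endpoint $j+1$. If $x$ were positive on $Q'$, then $Q'\subseteq I$ and $x(j+1)\leq c$. Because of the gap $(c,c')$, all initial values on $Q'$ would be at most $c$, and so would the current value at $j+1$. Thus $Q'$ is $N$-grounded, and Lemma \ref{end} proves the claim.

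Given $M$, the event \eqref{Rj} has probability at most $\pi^j\cdot2\,\E Y_N(0)/M$, by independence and \eqref{maximal}. The factor $1/M$ cancels the value $Y_N(0)=M$, and we obtain
\begin{align*}
\E Y_N(0)&\leq2\theta\,\E\big[|I|;\,x(0)>0\big]+4\pi\sum_{j\geq0}\pi^j\,\E Y_N(0)\\
&=2\theta\,\frac{\pi(1+\pi)}{1-\pi}+\frac{4\pi}{1-\pi}\,\E Y_N(0)\ \leq\ \frac\theta2+\frac12\,\E Y_N(0).
\end{align*}
Since $\E Y_N(0)$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The events $B_N(1,2\theta)$ increase with $N$ and have probability at most $\frac12$. So with probability at least $1-\frac12-\frac19$, none of them occurs and $x(1)\leq0$. In that case every joinable interval with left endpoint $1$ is $N$-grounded for some $N$. By Lemma \ref{end}, no legal steps on $\{1,2,\dots\}$ can then raise the value at $1$ above $2\theta$.

By independence, it has positive probability that this happens, that the same happens to the left of $0$, and that $x(0)>3\theta$. Both edges at $0$ are then blocked forever. By ergodicity there are a.s.\ infinitely many such sites.
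\end{proof}

\begin{remark}
The proof works for every order of the meetings. An update of vector-valued opinions at Euclidean distance at most $\theta$ is a legal step in each coordinate. Hence there is also a.s.\ no consensus for any unbounded initial distribution on $\R^k$, which settles the case left open in \cite{Multi}.
\end{remark}

\section{Consensus at criticality}\label{sec:crit}

In this section we assume that $\theta=1$, that $m=0$, that \eqref{star} holds, and that
\begin{equation}\label{thin}
\E\big[(1-\eta_0)^{-p}\big]<\infty\quad\text{for some }p>2.
\end{equation}
In particular $|\eta_0|\leq1$. Put $q=1-\frac1p\in(\frac12,1)$. From now on, $c$ and $C$ denote positive constants that may change from line to line.

The supercritical argument of \cite{ShareDrink,HH} uses sites whose opinion stays close to the mean. At criticality such a site can still be blocked. A slightly \emph{negative} opinion, however, can be blocked only by opinions very close to $1$, and these are rare. We enforce the sign by placing a gently descending stretch at a point of decrease of the path. Such points are scarce: Peres \cite{Peres} showed that a symmetric random walk of length $n$ has one with probability of order $1/\log n$. It will be enough that they appear on infinitely many scales.

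\subsection{Good half-lines and seeds}

Let $T_j=\xi_1+\dots+\xi_j$, where the $\xi_i$ are independent copies of $\eta_0$. We use the standard estimates for a non-degenerate centered walk with bounded increments (see Sect.\ 5.1 in \cite{LL}): for $n\geq1$ and $y\geq0$,
\begin{equation}\label{stay}
\Prob\Big(\max_{j\leq n}T_j\leq0\Big)\geq\frac c{\sqrt n},\qquad
\Prob\Big(\max_{j\leq n}T_j\leq y\Big)\leq\frac{C(1+y)}{\sqrt n}.
\end{equation}
Let $N$ be a large integer. For $n\geq N$, call the sequence $(\xi_j)_{j\geq1}$ \emph{$n$-good} if
\begin{enumerate}
\item[(G1)] $T_j\leq0$ for $j\leq4n$,
\item[(G2)] $T_j\leq-j^{1/3}$ for $N\leq j\leq2n$,
\item[(G3)] $|T_{i+k}-T_i|\leq k^q$ whenever $i\geq0$ and $k\geq(N+i)^{1/4}$,
\item[(G4)] $\xi_j\leq1-100\,(N+j)^{-1/p}$ for all $j\geq1$.
\end{enumerate}

\begin{lemma}\label{good}
If $N$ is large, then for all $n\geq N$ the sequence is $n$-good with probability at least $c/\sqrt n$.
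\end{lemma}

\begin{proof}
By \eqref{stay}, (G1) has probability of order $n^{-1/2}$. For each other condition, we show that it fails while (G1) holds with probability at most $\delta_Nn^{-1/2}$, where $\delta_N\to0$ as $N\to\infty$.

Suppose the first violation of (G2) happens at a time in $[2^k,2^{k+1})$. Under (G1), the walk is non-positive up to time $2^k$, and it rises by at most $2^{(k+1)/3}$ in the $2n$ steps after the violation. By the strong Markov property and \eqref{stay}, this has probability at most $C\,2^{-k/2}\,2^{k/3}n^{-1/2}$. Now sum over $k$ with $2^{k+1}>N$.

By Hoeffding's inequality, a given pair $(i,k)$ violates (G3) with probability at most $2\exp(-\frac12k^{2q-1})$. Requiring (G1) as well gives a further factor $C(i+k)n^{-1/2}$. For $i+k\leq2n$ this follows from the Markov property at time $i+k$, and otherwise it is trivial. The sum of $(i+k)\exp(-\frac12k^{2q-1})$ over the pairs in (G3) tends to $0$ as $N\to\infty$.

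Finally, the probability that (G4) fails tends to $0$ by \eqref{thin}. Both (G1) and (G4) are decreasing events, so by Harris' inequality conditioning on (G1) does not increase this probability.
\end{proof}

We say that there is a \emph{seed} at $v$ if the two edges leaving
$$W=\{v-N+1,\dots,v+N\}$$
have no Poisson event up to time $1$, and $\eta_1(u)\in[-2N^{-1/2},-N^{-1/2}]$ for all $u\in W$. This event is independent of the initial opinions outside $W$. The device of letting an isolated interval mix first is taken from \cite{HH}.

\begin{lemma}\label{seed}
If $N$ is large, a seed at $v$ has positive probability.
\end{lemma}

\begin{proof}
There is a closed interval $U$ of length $1$ such that both $U\cap(-\infty,0)$ and $U\cap[0,\infty)$ have positive probability. If $0$ is an atom, take $U=[-1,0]$. Otherwise, \eqref{star} and Fubini's theorem provide $y<0$ with $\Prob(0<\eta_0\leq y+1)>0$ and $\Prob(y\leq\eta_0<0)>0$, and we take $U=[y,y+1]$.

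Pick points $y_-<0\leq y_+$ in the support of the distribution restricted to $U$. For large $N$, some list of $2N$ numbers from $\{y_-,y_+\}$ has an average within $\frac1{2N}$ of $-\frac32N^{-1/2}$. So with positive probability the initial opinions on $W$ lie in $U$ and their average is within $\frac1N$ of this value. All steps inside $W$ are then legal, and sufficiently many sweeps through the edges of $W$ bring every opinion within $\frac1N$ of the average. With positive probability the Poisson events up to time $1$ on the edges meeting $W$ are exactly these sweeps.
\end{proof}

\subsection{Long stretches without finally blocked edges}

For $v\geq2N$ put $n=\lfloor v/2\rfloor$. Let $F_v$ be the event that there is a seed at $v$ and that both sequences $(\eta_0(v+N+j))_{j\geq1}$ and $(\eta_0(v-N+1-j))_{j\geq1}$ are $n$-good.

\begin{lemma}\label{stretch}
If $N$ is large, then a.s.\ on $F_v$ at least one of the ranges $v-n\leq w<v$ and $v\leq w\leq v+n$ contains no finally blocked edge $\langle w,w+1\rangle$.
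\end{lemma}

\begin{proof}
Shift the sites so that $v$ becomes $0$. Let $x$ agree with the opinions at time $1$ on $W$ and with the initial opinions elsewhere. Up to time $1$, the steps inside $W$ commute with those outside. So for $t\geq1$ the configuration $\eta_t$ arises from $x$ by steps. Let $S$ be the path of $x$ with $S(0)=0$, let $S_t$ be the evolved path, and put $r(w)=N+|w|$. By the definition of a seed and (G1)--(G3), for $\frac N3\leq|w|\leq n$ the sign of $S(w)$ is opposite to that of $w$, and
\begin{equation}\label{depth}
\tfrac12\,r(w)^{1/3}\leq|S(w)|\leq3\,r(w)^q.
\end{equation}

Define $\ell$ by \eqref{ell} with $\epsilon=\frac12$. Let $I$ be a steep interval of length $k$ within distance $8k$ of $w$. Applying (G3) to its at most two parts outside $W$ gives
$$\tfrac k4\leq2kN^{-1/2}+2k^q+2\big(r(w)+9k\big)^{1/4}.$$
For large $N$ this forces $k\leq20\,r(w)^{1/4}$. If $|w|\leq\frac N2$, such an interval would lie inside $W$, where no interval is steep. Hence
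\begin{equation}\label{ellbound}
\ell(w)\leq20\,r(w)^{1/4}\ \text{ for all }w,\qquad\ell(w)=0\ \text{ for }|w|\leq\tfrac N2.
\end{equation}

Suppose both ranges contain finally blocked edges. Let $\langle\alpha,\alpha+1\rangle$ and $\langle\beta,\beta+1\rangle$, with $\alpha<0\leq\beta$, be the ones closest to $0$, and let $t$ be large. Each of the two edges has an endpoint whose opinion exceeds $\frac12$ in absolute value. Lemma \ref{flux} and \eqref{ellbound} show that $|\alpha|,\beta\geq\frac N3$ and that
$$|S_t(w)-S(w)|\leq480\,(r(w)+1)^{1/4}+2<\tfrac12\,r(w)^{1/3}\qquad\text{for }w\in\{\alpha,\beta\}.$$
Put $j=\max\{|\alpha|,\beta\}$ and $\rho=N+j$, so that $\rho\leq4j$. By \eqref{depth},
$$-8\rho^q\leq S_t(\beta)-S_t(\alpha)<0.$$
This difference is the sum of the opinions on $\{\alpha+1,\dots,\beta\}$, and it is eventually constant. By Lemma \ref{dich}, these opinions converge to a common limit $-s$ with
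$$0<s\leq8\rho^q/j\leq32\,\rho^{-1/p}<\tfrac14.$$

For large $t$ we have $-2s<\eta_t(\beta)<0$. As $\langle\beta,\beta+1\rangle$ is blocked and no opinion is below $-1$, this implies $\eta_t(\beta+1)>1-2s>\frac12$. The last part of Lemma \ref{flux} yields a site $u$ within distance $200\,(\rho+1)^{1/4}$ of $\beta+1$ with
$$x(u)\geq1-64\,\rho^{-1/p}.$$
In particular $u\notin W$ and $|u|+1\leq2\rho$. But then (G4) gives
$$x(u)\leq1-100\,(2\rho)^{-1/p}<1-64\,\rho^{-1/p},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
If the first half of \eqref{star} fails, then $\theta<\thc$ and Theorem \ref{old}(a) applies. If the second half fails, then $m$ is not an atom, and a.s.\ every initial opinion above $m$ exceeds every initial opinion below $m$ by more than $\theta$. This property passes to finite convex combinations within the two classes, so all edges between the classes stay blocked. Thus \eqref{star} is necessary.

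Now assume \eqref{star}. In case (b) we have $\theta>\frac{b-a}2\geq\min\{m-a,b-m\}$. So in both (b) and (c), one of the maps $y\mapsto\pm(y-m)/\theta$ leads to the setting of this section, including \eqref{thin}. Fix $N$ so large that the three preceding lemmas apply, and let constants depend on $N$. By independence and \eqref{stay},
$$c/v\leq\Prob(F_v)\leq C/v.$$

Let $v'=v+\Delta$ with $\Delta>6N$. On $F_v\cap F_{v'}$, condition (G1) makes four walks with disjoint sets of increments stay non-positive. The two that lead outwards from the seeds do so for $v$ and $v'$ steps. The two between the seeds do so for $\min\{v,\lfloor\Delta/3\rfloor\}$ and $\lfloor\Delta/3\rfloor$ steps. Therefore
$$\Prob(F_v\cap F_{v'})\leq\frac C{\sqrt{v\,v'\min\{v,\Delta\}\,\Delta}}\leq\frac C{v\Delta}.$$
The last bound is trivial for $1\leq\Delta\leq6N$. It follows that
$$\sum_{v\leq L}\Prob(F_v)\geq c\log L\quad\text{and}\quad\sum_{v,v'\leq L}\Prob(F_v\cap F_{v'})\leq C(\log L)^2$$
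for large $L$. By the Kochen--Stone lemma \cite{KS}, the probability that infinitely many $F_v$ occur is at least $c^2/C>0$.

If the finally blocked edges had positive density, then a.s.\ both ranges in Lemma \ref{stretch} would contain one for all large $v$, since their lengths are proportional to $v$. This is now excluded, and Proposition \ref{weakstrong} gives strong consensus.
\end{proof}

\section{Atoms at both ends of the support}\label{sec:atoms}

It remains to prove part (d). If $m\neq\frac{a+b}2$, then \eqref{star} fails. So we may assume that $\theta=1$, $m=0$, $|\eta_0|\leq1$, and that $1$ and $-1$ are atoms.

Two adjacent sites with opinions $(-1,1)$ cannot change as long as their left neighbor is positive and their right neighbor is negative. The same holds with all signs reversed. We call such a pair a \emph{wall}. We will find an infinite chain of walls that protect each other. The difficulty is that the extreme points of the path are typically not occupied by walls. The following lemma shows that a wall near a maximum can nevertheless be safe, if a second wall stands between it and the maximum.

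\begin{lemma}\label{guard}
Let $x$ be a configuration on $\{1,\dots,n\}$ with path $S$, where $S(0)=0$. Suppose that for some $1\leq g\leq n-2$ and $d>1$:
\begin{enumerate}[(i)]
\item $S(g)=-d$, $\;-d<S(k)<0$ for $0<k<g$, $\;x(g+1)=1$ and $x(g+2)=-1$;
\item there are no $g+2<k<k'\leq n$ with $S(k)\leq-d$ and $S(k')\geq0$.
\end{enumerate}
Then legal steps within $\{1,\dots,n\}$ keep the value at site $1$ negative.
\end{lemma}

\begin{proof}
Consider the period before the first step that involves $g+1$ or $g+2$. By Lemma \ref{end}, the path stays negative on $\{1,\dots,g\}$, and the value at $g$ stays negative.

Property (ii) is also preserved during this period. By \eqref{path}, a new path value $\geq0$ requires an old one $\geq0$ at distance at most $1$, and similarly for values $\leq-d$. In the second case the old position can be chosen different from $g+2$, because $S(g+2)$ equals $-d$ exactly. So a forbidden pair after a step yields one before it.

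The period can end only with a step on $\langle g+2,g+3\rangle$. Just before that step the value at $g+3$ is at most $0$, that is, $S(g+3)\leq-d$. By (ii), and since $S(g+1)=1-d<0$, the path is then negative on all of $\{1,\dots,n\}$. By Lemma \ref{end} it remains so.
\end{proof}

Let $T$ again be the random walk with increments distributed as $\eta_0$. By optional stopping, for $0\leq z\leq L$,
\begin{equation}\label{ruin}
\frac z{L+1}\leq\Prob\big(T-z\text{ enters }(-\infty,-L]\text{ before }(0,\infty)\big)\leq\frac{z+1}{L+1}.
\end{equation}
The same bounds hold with $[0,\infty)$ in place of $(0,\infty)$, and for the walk $-T$.

Cut $T$ at its strict record highs into i.i.d.\ \emph{pieces}. Measured from its starting level, a piece stays non-positive until it ends in $(0,1]$. Its \emph{depth} is the absolute value of its minimum. By \eqref{ruin}, the depth is at least $L$ with probability at most $1/L$.

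\begin{definition}
Let $y$ be a positive integer. A piece is \emph{$y$-guarded} if, for some $d\in[4y,6y]$, it does the following. It begins with the increments $-1,+1$. It then stays in $(-d,0)$ until it hits $-d$. Next come the increments $+1,-1$, which we call its \emph{guard}. After that it stays above $-d$.
\end{definition}

\noindent A piece is $y$-guarded with probability at least $c/y$. To see this, note that by \eqref{ruin} the walk has probability at least $c/y$ to begin with $-1,+1,-1$ and then reach $(-\infty,-6y]$ while staying negative. On its way it sets at least $y$ strict record lows in $[-6y,-4y]$. Hence the expected number of such record lows, reached in this manner, is at least $c$. From any one of them, the walk has probability at least $c/y$ to continue with $+1,-1,+1$ and then stay above that level until it becomes positive. These events are disjoint for different record lows, which proves the bound.

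For $D>0$, let $\sigma$ be the first time at which $T$ is at least $D$ below its running maximum, and let $H=\max_{j\leq\sigma}T_j$.

\begin{lemma}\label{top}
For large $D$, the following has probability at least $1-e^{-c\sqrt{\log D}}$. There is a guarded piece, completed before $\sigma$, whose starting time $\tau$ and depth $d$ satisfy:
\begin{enumerate}[(i)]
\item $T_\tau\geq H-\sqrt D$, and $T_\sigma<T_j$ for $\tau\leq j<\sigma$;
\item there are no times $k<k'\leq\sigma$ strictly after the end of its guard with $T_k\leq T_\tau-d$ and $T_{k'}\geq T_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time $\sigma$ falls in the first piece of depth at least $D$, which starts at level $H$. We call this piece, stopped at $\sigma$, the \emph{descent}. Number the earlier pieces backwards as $1,\dots,M$, so that piece $i$ starts at a level in $[H-i,H]$. We have $\Prob(M<\sqrt D)\leq2/\sqrt D$. Condition on a value $M\geq\sqrt D$. The earlier pieces are then i.i.d., conditioned to have depth less than $D$. The descent is independent of them, and is a walk conditioned to enter $(-\infty,-D]$ before $(0,\infty)$. By \eqref{ruin} and the strong Markov property,
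\begin{equation}\label{return}
\Prob\big(\text{the descent, continued from $-z$, returns to }[-y,0]\big)\leq\frac{y+1}z.
\end{equation}

Put $K=\lceil e^{\sqrt{\log D}}\rceil$, $J=\lfloor\frac13\sqrt{\log D}\rfloor$ and $y_j=K^j$. Then $y_{J+1}\leq\sqrt D$ for large $D$. For $1\leq j\leq J$ define two events.
\begin{enumerate}
\item[$A_j$:] One of the pieces with numbers in $(y_{j-1},y_j]$ is $y_j$-guarded, and the others in this range have depth less than $4y_j$.
\item[$A_j'$:] After first entering $(-\infty,-4y_j]$, the descent stays below $-y_j$ until it enters $(-\infty,-4y_{j+1}]$.
\end{enumerate}
The events $A_j$ are independent, and
$$\Prob(A_j)\geq(y_j-y_{j-1})\,\frac c{y_j}\Big(1-\frac1{4y_j}\Big)^{y_j}$$
is bounded away from $0$. By \eqref{return}, $A'_j$ has conditional probability at least $\frac12$ given the descent up to its entrance into $(-\infty,-4y_j]$. Hence some $A_j\cap A_j'$ occurs, except with probability $(1-c)^J$.

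For each $j$, the probability that a piece with number at most $y_{j-1}$ has depth at least $4y_j$ is at most $1/K$. By \eqref{return}, so is the probability that the descent returns to $[-y_j,0]$ after entering $(-\infty,-4y_{j+1}]$. We discard these events too. In total we have discarded probability at most
$$2/\sqrt D+(1-c)^J+2J/K,$$
which is of the required order.

On the remaining event, take the guarded piece belonging to an index $j$ for which $A_j\cap A_j'$ occurs. Then $H-y_j\leq T_\tau\leq H$ and $4y_j\leq d\leq6y_j$. After the guard, the walk stays above $T_\tau-d$ until the descent begins. Once it is at or below $T_\tau-d\leq H-4y_j$, it stays below $H-y_j\leq T_\tau$ until $\sigma$. This is (ii). Since $T_\tau-d\geq H-7\sqrt D>H-D\geq T_\sigma$, we also have (i).
\end{proof}

We need one more estimate. For $0<\Delta<D$,
\begin{equation}\label{wrong}
\Prob\big(T\text{ enters }(-\infty,-D+\Delta]\text{ before it first attains }H\big)\leq\Big(\frac{\Delta+1}D\Big)^2.
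\end{equation}
Indeed, before $\sigma$ the walk is less than $D$ below its running maximum. So it must enter $(-\infty,-D+\Delta]$ before exceeding $\Delta$, and then become positive before entering $(-\infty,-D]$. Now apply \eqref{ruin} twice.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $T$ be the path of the initial opinions on $\{1,2,\dots\}$, with $T_0=0$. Put
$$D_k=\exp(k^{1/3}),\qquad\Delta_k=D_k-D_{k-1}+\sqrt{D_{k-1}}.$$
Fix a large even $k_0$, and condition on the first $\lceil D_{k_0}\rceil$ opinions being equal to $1$. Divide the rest of the walk into consecutive stages $k=k_0,k_0+1,\dots$ An even stage $k$ lasts until the walk is at least $D_k$ below its running maximum within the stage. An odd stage $k$ lasts until it is at least $D_k$ above its running minimum within the stage.

Call stage $k$ \emph{successful} if the event in Lemma \ref{top} occurs and the event in \eqref{wrong} does not. Here $D=D_k$ and $\Delta=\Delta_k$, heights are measured from the start of the stage, and signs are reversed for odd $k$. By the strong Markov property, stage $k$ fails with probability at most $\exp(-ck^{1/6})+Ck^{-4/3}$. For $k_0$ large, all stages are therefore successful with positive probability. Assume that they are.

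Let $\tau_k$ be the starting time of the guarded piece in stage $k$. The sites $\tau_k+1,\tau_k+2$ form a wall, with opinions $(-1,1)$ for even $k$ and $(1,-1)$ for odd $k$. Consider the block $Q_k=\{\tau_k+3,\dots,\tau_{k+1}\}$ between two walls, for $k$ even. Stage $k+1$ starts at least $D_k-\sqrt{D_k}=D_{k+1}-\Delta_{k+1}$ below $T_{\tau_k}$. As that stage is successful, the walk stays below $T_{\tau_k}$ from its start until $\tau_{k+1}$. Together with Lemma \ref{top}(ii), this shows that $Q_k$ satisfies the assumptions of Lemma \ref{guard}. So legal steps within $Q_k$ keep the value at its left end negative.

Next, $\tau_{k+1}$ is either the start of stage $k+1$ or a strict record low within it. By Lemma \ref{top}(i), $T_{\tau_{k+1}}<T_j$ for $\tau_k\leq j<\tau_{k+1}$. By Lemma \ref{end}, the value at the right end of $Q_k$ also stays negative. For odd $k$ both end values stay positive, by symmetry. They also stay positive for the initial block $\{1,\dots,\tau_{k_0}\}$, whose path lies strictly between its two end levels.

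With positive probability all this happens, its mirror image happens to the left of $0$, and $\eta_0(0)=-1$. Every block with negative ends then lies between two opinions $1$, and every block with positive ends lies between two opinions $-1$. The edge inside each wall is blocked as well. Hence there can be no first legal step involving site $0$ or one of these walls. The edges at $0$ are blocked forever, and ergodicity gives a.s.\ no consensus.
\end{proof}

\noindent Together with part (a), Proposition \ref{weakstrong} gives the dichotomy stated at the beginning of Theorem \ref{main}, whose proof is now complete.

\begin{examples}
\begin{enumerate}[(a)]
\item For Cauchy distributed initial opinions there is a.s.\ no consensus, however large $\theta$ is.
\item For the distribution Beta$(\alpha,\beta)$ we have $\thc=\max\{\alpha,\beta\}/(\alpha+\beta)$. At $\theta=\thc$ there is a.s.\ strong consensus if $\alpha\neq\beta$, and also if $\alpha=\beta>2$.
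\item If $\eta_0$ takes finitely many values, \eqref{star} is equivalent to $\theta\geq\thc$. Hence there is a.s.\ strong consensus if
$$\theta\geq\thc\quad\text{and}\quad\theta>\tfrac{b-a}2,$$
and a.s.\ no consensus otherwise. For instance, the uniform distribution on $\{0,\frac12,1\}$ gives no consensus at its critical value $\frac12$.
\end{enumerate}
\end{examples}

\begin{remark}
Theorem \ref{main} leaves the outcome undecided only if $\theta=m-a=b-m$, neither moment condition in (c) holds, and at most one of $a,b$ is an atom. This includes the uniform distribution on $[0,1]$ at $\theta=\frac12$, for which we obtain only the dichotomy between strong consensus and no consensus. That distribution is a limit in total variation of distributions with either critical behavior. Indeed, Beta$(1+\epsilon,1)$ gives strong consensus at its critical value, whereas mixing the uniform distribution with atoms of mass $\epsilon$ at $0$ and $1$ gives no consensus at $\theta=\frac12$.
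\end{remark}

\begin{thebibliography}{99}

\bibitem{Model} Deffuant, G., Neau, D., Amblard, F.\ and Weisbuch, G., Mixing beliefs among interacting agents, \emph{Advances in Complex Systems} 3, 87--98, 2000.

\bibitem{ShareDrink} H\"aggstr\"om, O., A pairwise averaging procedure with application to consensus formation in the Deffuant model, \emph{Acta Applicandae Mathematicae} 119, 185--201, 2012.

\bibitem{HH} H\"aggstr\"om, O.\ and Hirscher, T., Further results on consensus formation in the Deffuant model, \emph{Electronic Journal of Probability} 19, no.\ 19, 1--26, 2014. Statements are numbered as in arXiv:1311.3223.

\bibitem{Multi} Hirscher, T., The Deffuant model on $\Z$ with higher-dimensional opinion spaces, \emph{ALEA} 11, 409--444, 2014.

\bibitem{Karlin} Karlin, S., \emph{Total Positivity}, Vol.\ I, Stanford University Press, 1968.

\bibitem{KS} Kochen, S.\ and Stone, C., A note on the Borel--Cantelli lemma, \emph{Illinois Journal of Mathematics} 8, 248--251, 1964.

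\bibitem{Lanchier} Lanchier, N., The critical value of the Deffuant model equals one half, \emph{ALEA} 9, 383--402, 2012.

\bibitem{LL} Lawler, G.\,F.\ and Limic, V., \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Peres} Peres, Y., Points of increase for random walks, \emph{Israel Journal of Mathematics} 95, 341--347, 1996.

\bibitem{Shang} Shang, Y., Deffuant model with general opinion distributions: First impression and critical confidence bound, \emph{Complexity} 19 (2), 38--49, 2013.

\end{thebibliography}

\end{document}
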